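\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Global stability of undercompressive waves and the vanishing viscosity limit for the chemical flooding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the chemical flooding model with capillarity and diffusion. We prove that its undercompressive travelling waves attract arbitrarily large perturbations with monotone concentration, and that viscous solutions with Riemann data converge to the Riemann solution containing the undercompressive shock. This holds for all weak waves of a non-degenerate model, and for the full concentration jump when the flow function depends weakly on the concentration. The proof uses a new Lyapunov functional. We also show that some restriction is necessary: a strong wave can have any number of unstable eigenvalues, and its generic small perturbations do not converge to it.
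\end{abstract}

\section{Introduction}

The displacement of oil by water carrying a chemical agent is modelled by the system ($x\in\R$, $t>0$)
\begin{equation}\label{eq:hyp}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0.
\end{cases}
\end{equation}
Here $s$ is the water saturation, $c$ is the concentration, $f$ is the fractional flow function and $a$ is the adsorption function. Capillarity and diffusion lead to the dissipative system
\begin{equation}\label{eq:visc}
\begin{cases}
s_t+f(s,c)_x=\varepsilon(A(s,c)s_x)_x,\\
(cs+a(c))_t+(cf(s,c))_x=\varepsilon(cA(s,c)s_x)_x+\kappa\varepsilon c_{xx},
\end{cases}
\end{equation}
in which $\kappa>0$ is the dissipation ratio.

For $f$ monotone in $c$ the Riemann problem for \eqref{eq:hyp} was solved by Johansen \& Winther \cite{JW}. Without monotonicity the travelling waves of \eqref{eq:visc} select an undercompressive shock whose velocity depends on $\kappa$. This was observed by Entov \& Kerimov \cite{EK} and proved by Bakharev, Enin, Petrova \& Rastegaev \cite{BEPR}; see \cite{Shen,GS} for other regularizations. In \cite[Section 6.4]{BEPR} two questions were left open.
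\begin{itemize}
\item[(Q1)] Do the solutions of \eqref{eq:visc} with Riemann data converge, as $\varepsilon\to0$, to the solution built from this shock?
\item[(Q2)] Does the travelling wave attract all solutions that have the same limits at $\pm\infty$?
\end{itemize}
The later uniqueness theorems \cite{MR,PR} take the existence of a travelling wave at each shock as the definition of admissibility. So (Q1) asks whether that theory describes the actual limit of \eqref{eq:visc}.

The general theory does not answer these questions. The convergence theorems of Goodman \& Xin \cite{GX} and Bianchini \& Bressan \cite{BB} concern strictly hyperbolic systems and weak classical shocks. Undercompressive waves are known to be stable under small perturbations in model cases \cite{LZ} and under an Evans function condition \cite{HZ,YZ}. That condition can fail \cite{GZ}, and it has not been verified for \eqref{eq:visc}. Moreover, Riemann data are not a small perturbation of the wave. The large perturbation results for systems that we know, such as \cite{KV,ZZ}, are for Lax shocks.

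We answer both questions positively in two regimes, for data with non-increasing concentration and with no restriction on the size of the perturbation. Theorem~\ref{th:weak} covers all weak undercompressive waves of a non-degenerate model. Theorem~\ref{th:dep} covers the Riemann problem $(1,1)\to(0,0)$ of \cite{BEPR} when the dependence on $c$ is weak. To our knowledge, convergence from Riemann data to an undercompressive shock had not been proved before for a system with a physical viscosity. Theorem~\ref{th:unst} shows that in the full generality of \cite{BEPR} the answer to (Q2) is negative.

The proof compares $s(x,t)$ with $S(c(x,t))$, where $s=S(c)$ is the trajectory of the wave. No shift is then needed, and the wave acts on $s-S(c)$ like a rarefaction wave, as in the energy method of Matsumura \& Nishihara \cite{MN}. The shape of the concentration front is controlled by the free energy of the density $-c_x$, which is known from rank-based diffusions \cite{JR,Rey}. Large deviations of $s$ are controlled by a third term, built from a variant of Temple's singular mapping \cite{Temple}. For (Q1) we localize the functional in the Lagrange coordinate of \cite{PBS}.

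The paper is organized as follows. Section~\ref{sec:statement} lists the assumptions and Section~\ref{sec:results} states the results. In Section~\ref{sec:traj} we formulate a stability criterion (Theorem~\ref{th:crit}) and derive Theorems~\ref{th:weak} and~\ref{th:dep} from it. The criterion is proved in Section~\ref{sec:proof}, and Theorem~\ref{th:unst} in Section~\ref{sec:unst}. Section~\ref{sec:disc} discusses what remains open. Appendix~\ref{ap:A} contains the parabolic estimates.

\section{Problem statement}\label{sec:statement}

\subsection{Properties of the functions}

We assume that $f$ and $A>0$ are $C^\infty$ on $[0,1]^2$, that $a$ is $C^\infty$ on $[0,1]$, and that:
\begin{itemize}
\item[(F1)] $f(0,c)=0$ and $f(1,c)=1$;
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s(0,c)=f_s(1,c)=0$;
\item[(F3)] for each $c$ there is $s^I\in(0,1)$ with $f_{ss}>0$ on $(0,s^I)$ and $f_{ss}<0$ on $(s^I,1)$;
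\item[(A)] $a(0)=0$, and $a'>0$, $a''<0$ on $[0,1]$.
\end{itemize}
The remaining assumption of \cite{BEPR} is not needed for our positive results, but our counterexample satisfies it:
\begin{itemize}
\item[(F4)] for each $s\in(0,1)$ there is $c^*\in(0,1)$ with $f_c<0$ on $(0,c^*)$ and $f_c>0$ on $(c^*,1)$.
\end{itemize}

\subsection{Review of undercompressive waves}

Write $u=(s,c)$. Let $\bar u(x-vt)$ be a travelling wave of \eqref{eq:visc} with $\varepsilon=1$ and $\bar u(\pm\infty)=u^\pm=(s^\pm,c^\pm)$, where $c^+<c^-$. Put
\[
d=\frac{a(c^-)-a(c^+)}{c^--c^+},\qquad g(c)=a(c)-a(c^+)-d(c-c^+),\qquad G=\frac{vg}{\kappa},
\]
\[
Q(s,c)=f(s,c)-v(s+d),\qquad V(s,c)=\frac{f(s,c)}{s+d}.
\]
Then $A\bar s'=Q$ and $\bar c'=-G$ (see \cite[Section 4.1]{BEPR}), and $V(u^\pm)=v$. The wave is \emph{undercompressive} if
\[
f_s(u^-)<v<f_s(u^+).
\]
In this case $u^\pm$ are saddle points, and the trajectory lies on their invariant manifolds transversal to the lines $c=c^\pm$. So it is the graph of a function $S\in C^\infty[c^+,c^-]$, and
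\begin{equation}\label{eq:S}
A(S,c)\,G(c)\,S'(c)=-Q(S,c).
\end{equation}
Under (F4), for $c^-=1$ and $c^+=0$, such a wave exists for every $\kappa$ above a threshold $\kappa_{crit}\ge0$ \cite[Theorem 2]{BEPR}.

The function $(s+d)^2V_s=f_s(s+d)-f$ equals $0$ at $s=0$ and $-1$ at $s=1$, and its derivative is $f_{ss}(s+d)$. Hence $V(\cdot,c)$ increases up to a unique maximum point, at which $f_{ss}<0$, and then decreases. For an undercompressive wave it follows that
\begin{equation}\label{eq:V}
V(\cdot,c^+)\text{ increases on }[0,s^+],\qquad V(\cdot,c^-)\text{ decreases on }[s^-,1].
\end{equation}

\subsection{Initial data and solutions}

Fix an undercompressive wave and numbers $s^L\in[s^-,1]$, $s^R\in[0,s^+]$. We consider measurable data $s_0:\R\to[0,1]$ and non-increasing data $c_0:\R\to[c^+,c^-]$ such that
\begin{equation}\label{eq:data}
s_0-s^L\in L^2(\R_-),\quad s_0-s^R\in L^2(\R_+),\quad c_0-c^\pm\in L^1(\R_\pm).
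\end{equation}
A \emph{solution} is a pair $u=(s,c)$ with values in $[0,1]\times[c^+,c^-]$ which is smooth for $t>0$, satisfies \eqref{eq:visc} with $\varepsilon=1$, has $c_x\le0$, and attains the data in $L^1_{loc}$. The function $u^\varepsilon(x,t)=u(x/\varepsilon,t/\varepsilon)$ then solves \eqref{eq:visc}. If the data are the Riemann data $u^L=(s^L,c^-)$, $u^R=(s^R,c^+)$, then $u^\varepsilon$ has these same data for every $\varepsilon$.

\section{Formulation of the main results}\label{sec:results}

\begin{definition}
An undercompressive wave is \emph{globally attracting} if a solution exists for all data \eqref{eq:data}, and every solution has the following two properties.
\begin{itemize}
\item[(G1)] As $\varepsilon\to0$, $u^\varepsilon$ converges in $L^1_{loc}(\R\times[0,\infty))$ to the solution
\[
u^L\xrightarrow{s}u^-\xrightarrow{c\text{-shock}}u^+\xrightarrow{s}u^R
\]
of the Riemann problem for \eqref{eq:hyp}. Here the $c$-shock has velocity $v$, and the $s$-waves are the entropy solutions of the scalar equations with $c=c^-$ and $c=c^+$.
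\item[(G2)] If $s^L=s^-$ and $s^R=s^+$, then there is a function $X(t)$ such that, as $t\to\infty$,
\[
\sup_{x\in\R}|u(x,t)-\bar u(x-X(t))|\to0,\qquad X'(t)\to v.
\]
\end{itemize}
\end{definition}

Call $(s,c)$ an \emph{umbilic point} if $f_s=f/(s+a')>0$ and $f_c=0$ there. At such a point $f_{ss}<0$. We use the following non-degeneracy condition.
\begin{itemize}
\item[(N)] At each umbilic point $f_{cc}>0$, and the positive root $p_*$ of
\[
f_{ss}p^2+(2f_{sc}+Af_sa''/\kappa)p+f_{cc}=0
\]
satisfies $f_{ss}p_*+f_{sc}\ne0$.
\end{itemize}
The last requirement excludes at most one value of $\kappa$ for each umbilic point, and none if $f_{sc}\le0$ there.

\begin{theorem}\label{th:weak}
Let $f,a,A$ and $\kappa>0$ satisfy (N). There is $\lambda_0>0$ such that every undercompressive wave with $c^--c^+\le\lambda_0$ is globally attracting.
\end{theorem}

Now take $c^-=1$, $c^+=0$ and fix $a$. Let $f(s,c;\delta)$ and $A(s,c;\delta)$ be smooth in all variables, satisfy our assumptions for each $\delta\in[0,1]$, and be independent of $c$ for $\delta=0$. Let $s_*$ be the maximum point of $V$ for $\delta=0$.

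\begin{theorem}\label{th:dep}
Suppose that $\partial_\delta f_{cc}(s_*,c;0)>0$ for $c\in[0,1]$. There are $\delta_0,\kappa_0>0$ such that for $0<\delta\le\delta_0$ and $\kappa\ge\kappa_0$ every undercompressive wave from $c^-=1$ to $c^+=0$ is globally attracting. If $\partial_\delta f(s_*,0;0)\ne\partial_\delta f(s_*,1;0)$, the restriction on $\kappa$ can be dropped.
\end{theorem}

\textbf{Example.} Let $f=s^2/(s^2+\mu(c)(1-s)^2)$. If $\mu$ has a single critical point, which is a non-degenerate maximum, then (N) holds for all $\kappa$. This includes the ``boomerang'' model $\mu=1+4c(1-c)$ of \cite{BEPR}. Theorem~\ref{th:dep} applies to $\mu=\mu_0+\delta\mu_1(c)$ with $\mu_1''<0$. Its proof shows that $s^--s^+$ is of order $\min(\kappa\delta,\sqrt\delta)$.

\begin{theorem}\label{th:unst}
For every $N\ge1$ there are $f$ and $a$ satisfying (F1)--(F4) and (A), and $\kappa>0$, such that system \eqref{eq:visc} with $A\equiv1$ has an undercompressive wave from $c^-=1$ to $c^+=0$ with the following properties.
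\begin{itemize}
\item[(a)] The linearization at the wave has at least $N$ eigenvalues with positive real part.
\item[(b)] There is a Banach space of exponentially decaying $C^3$ perturbations, and a ball around $0$ in it, such that all perturbed data from this ball satisfy \eqref{eq:data} with $s^L=s^-$, $s^R=s^+$, but only a meagre set of them gives solutions that converge uniformly to the family of translates of the wave.
\end{itemize}
\end{theorem}

By the uniqueness in \cite[Theorem 1]{BEPR}, this wave is the one selected there.

\section{Trajectory of the travelling wave}\label{sec:traj}

\subsection{Stability criterion}

Let $\lambda=c^--c^+$. Replacing $c$ by $(c-c^+)/\lambda$ and $a$ by $(a-a(c^+))/\lambda$ preserves the form of \eqref{eq:visc} and the values of $\kappa$, $v$, $d$, $a'$. So we may normalize $c^+=0$, $c^-=1$. For $S(c)+\sigma\in[0,1]$ put
\[
R(\sigma,c)=Q(S(c)+\sigma,c)+A(S(c)+\sigma,c)\,G(c)\,S'(c).
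\]
By \eqref{eq:S} we have $R(0,c)=0$. For $K\ge1$ and $m>0$ consider the following conditions in the normalized variables.
\begin{itemize}
\item[(H1)] $\kappa,\,A,\,a',\,S,\,1-S\ge1/K$, and $v,\,a',\,|f_s|,\,|f_{ss}|,\,\|A\|_{C^2}\le K$.
\item[(H2)] $|S'|,\,|f_{sc}|,\,|A_c|,\,|R_{\sigma c}|\le Km$, and $c(1-c)|S''|\le K\kappa m$.
\item[(H3)] $R_{\sigma c}(\sigma,c)\le-m/K$ for $|\sigma|\le1/K$.
\end{itemize}
Up to capillary corrections, (H3) says that the characteristic speed $f_s$ increases with $x$ across the wave.

\begin{theorem}\label{th:crit}
For every $K$ there is $m_0>0$ such that every undercompressive wave satisfying (H1)--(H3) with $m\le m_0$ is globally attracting.
\end{theorem}

In the rest of this section we verify these conditions, working with the original variable $c$.

\subsection{Location and slope of the trajectory}

\begin{lemma}\label{lm:loc}
For an undercompressive wave there is no $s_1$ such that $Q(s_1,c)>0$ for all $c\in[c^+,c^-]$. Suppose that along a sequence of such waves $V(s,c)$ converges, uniformly in $s$ and in $c\in[c^+,c^-]$, to a function $V_*(s)$ with a unique maximum point $s_*$. Then $v\to V_*(s_*)$ and $S\to s_*$ uniformly.
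\end{lemma}
\begin{proof}
By \eqref{eq:V} such a point $s_1$ would lie in $(s^+,s^-)$. Then $S$ would cross the level $s_1$ with $S'\ge0$, contrary to \eqref{eq:S}. Hence $\min_cV(s_*,c)\le v\le\max V$, and $v\to V_*(s_*)$. By \eqref{eq:S} the extreme values of $S$ are attained at points where $V=v$, so they tend to $s_*$.
\end{proof}

Put $p=S'$ and $\hat Q=Q/A$. Differentiating $Gp=-\hat Q(S,c)$ twice, we get
\begin{gather}
Gp'+(G'+\hat Q_s)p+\hat Q_c=0,\label{eq:p1}\\
Gp''+(2G'+\hat Q_s)p'+\Pi(p,c)=0,\qquad
\Pi(p,c)=\hat Q_{ss}p^2+(2\hat Q_{sc}+G'')p+\hat Q_{cc}.\label{eq:p2}
\end{gather}
The derivatives of $\hat Q$ are taken at $(S(c),c)$. Both $G'$ and $\hat Q_s$ are positive at $c^+$ and negative at $c^-$.

\begin{lemma}\label{lm:slope}
Suppose that $f_{cc}(S(c_1),c)>0$ for all $c_1,c\in[c^+,c^-]$, and that $\hat Q_{ss}<0<\hat Q_{cc}$ on the trajectory. Let $p_+(c)$ be the positive root of $\Pi(\cdot,c)$. Then $\min p_+\le p\le\max p_+$.
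\end{lemma}
\begin{proof}
First we show that $p\ge0$. Otherwise let $c_1$ be the left end of a maximal interval on which $p<0$, and let $s_1=S(c_1)$. Either $p(c_1)=0$ and $p'(c_1)\le0$, or $c_1=c^+$ and $p(c_1)<0$. In both cases $Q(s_1,c_1)=0$, and \eqref{eq:p1} gives $f_c(s_1,c_1)\ge0$. By convexity $Q(s_1,c)>0$ for $c>c_1$. By \eqref{eq:S} the trajectory cannot return to the level $s_1$. So $s^-<s_1$ and $Q(s_1,c^-)>0$, contrary to \eqref{eq:V}.

At a maximum point of $p$ the sum of the first two terms in \eqref{eq:p2} is non-positive. This includes the end points, by the signs of $G'$ and $\hat Q_s$. So $\Pi\ge0$ and $p\le p_+$ at this point. At a minimum point $\Pi\le0$, and since $p\ge0$ we get $p\ge p_+$ there.
\end{proof}

Below we use $P=Gp=-\hat Q(S,c)$, $P'=-\hat Q_sp-\hat Q_c$ and the formula
\begin{equation}\label{eq:Rsc}
R_{\sigma c}=f_{ss}p+f_{sc}+(A_{ss}p+A_{sc})P+A_sP',
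\end{equation}
in which the derivatives of $f$ and $A$ are taken at $(S(c)+\sigma,c)$.

\subsection{Derivation of Theorems \ref{th:weak} and \ref{th:dep}}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Consider any sequence of undercompressive waves with $\lambda\to0$ and $c^\pm\to c_*$. It suffices to check (H1)--(H3) for its tail, with a fixed $K$ and $m=\lambda$.

By Lemma~\ref{lm:loc}, $S$ tends to the maximum point $s_*$ of $f(s,c_*)/(s+a'(c_*))$. Suppose $f_c(s_*,c_*)<0$. For $s_1$ slightly below $s^-$ we have $Q(s_1,c^-)>0$, and hence $Q(s_1,c)>0$ for all $c$. This contradicts Lemma~\ref{lm:loc}. The case $f_c(s_*,c_*)>0$ is excluded in the same way, with $s_1$ slightly above $s^+$. Thus $(s_*,c_*)$ is an umbilic point, and $Q,\nabla Q\to0$ on the trajectory.

Therefore $A\Pi$ tends to the polynomial in (N), and $p\to p_*$ uniformly by Lemma~\ref{lm:slope}. The function $Q_s(S(c),c)$ is positive at $c^+$ and negative at $c^-$, and its derivative tends to $f_{ss}p_*+f_{sc}$. By (N) this limit is negative. Since $P,P'\to0$, formula \eqref{eq:Rsc} shows that $R_{\sigma c}$ is bounded, and is at most $-1/K$ for $|\sigma|\le1/K$ if $K$ is large.

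The function $G'+\hat Q_s$ changes sign and has a bounded derivative, so it is $O(\lambda)$. By \eqref{eq:p1}, $\hat Q_c=O(\lambda)$ at $c^+$, and hence on the whole trajectory. Using \eqref{eq:p1} again, we get $(c-c^+)(c^--c)|p'|\le CG|p'|\le C\lambda$. The normalization multiplies each $c$-derivative by $\lambda$, and (H1)--(H3) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
Let $\delta\to0$. By Lemma~\ref{lm:loc}, $S\to s_*$ and $Q,Q_s\to0$ on the trajectory, uniformly in $\kappa$. Hence on the trajectory
\[
-\hat Q_{ss}\asymp1,\qquad \hat Q_{cc}\asymp\delta,\qquad \hat Q_c,\ \hat Q_{sc}=O(\delta),\qquad -G''\asymp1/\kappa .
\]
Lemma~\ref{lm:slope} gives $p\asymp m:=\min(\kappa\delta,\sqrt\delta)$. The ratio $\delta/m=\max(1/\kappa,\sqrt\delta)$ is small when $\kappa_0$ is large and $\delta_0$ is small. We have $|P|+|P'|=o(m)+O(\delta)$, so $R_{\sigma c}=f_{ss}p+o(m)+O(\delta)$. Finally, \eqref{eq:p1} gives $c(1-c)|p'|\le C\kappa G|p'|\le C\kappa m$. So (H1)--(H3) hold with $K$ independent of $\kappa$ and $\delta$, and $m\le\sqrt\delta$.

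For the last assertion note that $p\asymp m$ holds for all $\kappa>0$. As $Q_s$ changes sign on the trajectory, $|Q_s|\le C(m+\delta)$ there. From $Q(u^\pm)=0$ we get
\[
\Big|\int_0^1f_c(S,c)\,dc\Big|=\Big|\int_0^1Q_s(S,c)\,p\,dc\Big|\le Cm(m+\delta).
\]
Under the additional assumption the left side is of order $\delta$. Hence $m\asymp\sqrt\delta$, and $\kappa\ge C^{-1}\delta^{-1/2}\ge\kappa_0$ automatically.
\end{proof}

\section{Proof of Theorem~\ref{th:crit}}\label{sec:proof}

We normalize $c^+=0$, $c^-=1$ and pass to the frame moving with velocity $v$. Positive constants $C$ (large) and $\theta$ (small) depend only on $K$. Constants $C_*$ may depend on the model and on the solution. The following facts are proved in Appendix~\ref{ap:A}.

\begin{proposition}\label{pr:sol}
Assume (H1) and $|A_c|\le Km$ with $m$ small. Then a solution exists for all data \eqref{eq:data}, and every solution has the following properties.
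\begin{itemize}
\item[A)] For $t\ge1$ we have $0<-c_x\le C$, and each derivative of $u$ is bounded.
\item[B)] The norms in \eqref{eq:data} are bounded on finite time intervals, and $s_x\in L^2(\R\times(0,T))$ for all $T$.
\end{itemize}
\end{proposition}

From now on $t\ge1$.

\subsection{Local identities}

Put
\[
n=-c_x,\qquad r=s+a'(c),\qquad q=Q(s,c)-As_x,\qquad j=\kappa n-vg(c),\qquad \sigma=s-S(c).
\]
On the wave $q=j=\sigma=0$. Since $n>0$, any function of $(x,t)$ may be regarded as a function of $(c,t)$, with $dc=n\,dx$ in integrals and $\partial_x=-n\partial_c$. We regard $j$ and $w=S'(c)j/\kappa$ in this way. The system becomes
\begin{equation}\label{eq:sys}
s_t+q_x=0,\qquad c_t=Un,\qquad rU=q+j_c .
\end{equation}
Indeed, the second equation of \eqref{eq:visc} reads $rc_t+(q-vg')c_x=\kappa c_{xx}$, and $j_c=-\kappa n_x/n-vg'$. Since $s_x=\sigma_x-S'n$, we also have
\begin{equation}\label{eq:q}
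q=\tilde R(\sigma,c,t)-A\sigma_x,\qquad \tilde R(z,c,t)=R(z,c)+A(S(c)+z,c)\,w(c,t).
\end{equation}

The function $n$ is integrable and Lipschitz in $x$, so $j$ vanishes at $c=0$ and $c=1$. Put $W=(|w|+|w_c|)/m$. By (H2) we have $W\le C|j_c|+C|j|/(c(1-c))$. Together with Hardy's inequality this gives
\begin{equation}\label{eq:W}
\int_0^1W^2dc\le C\int_0^1j_c^2\,dc,\qquad |\tilde R_c-R_c|\le CmW .
\end{equation}

Let $\beta\in C^{1,1}$ and $\Phi_\beta=\int_0^\sigma\beta'(z)\tilde R_z\,dz$. Multiply $\sigma_t=-q_x-S'Un$ by $\beta'(\sigma)$ and use \eqref{eq:q}. Integrating by parts in $z$ in the term $\partial_c\Phi_\beta$, we obtain
\begin{equation}\label{eq:id1}
\beta(\sigma)_t+(\Phi_\beta-A\beta'\sigma_x)_x=-A\beta''\sigma_x^2+n\Big[\int_0^\sigma\beta''(z)\tilde R_c\,dz+\beta'(0)\tilde R_c(0,c,t)-\beta'S'U\Big].
\end{equation}
Similarly, for a smooth function $e(s)$ and $\Psi(s,c)=\int_{s^+}^se'(z)Q_s(z,c)\,dz$,
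\begin{equation}\label{eq:id2}
(ce)_t+(c\Psi-cAe's_x)_x=-cAe''s_x^2+n\big[eU-\Psi-c\Psi_c+ce'f_c+Ae's_x\big].
\end{equation}

\subsection{The Lyapunov functional}

Let $k>0$ be a small number, to be fixed in terms of $K$, and let $m\le k^5$. Take a smooth odd function $\chi$ with $\chi=0$ on $[0,1]$, $0\le\chi\le1$ on $[1,2]$ and $\chi=1$ on $[2,\infty)$. Define $h$ and $e$ by
\[
h(0)=h'(0)=0,\qquad h''(\sigma)=k^{-3}+\frac km\one_{\{|\sigma|\le1/K\}},\qquad
e(s)=\int_{s^+}^s\chi\Big(\frac{z-s^+}k\Big)Q_s(z,0)\,dz .
\]
Put $\eta=h(\sigma)+ce(s)$. We write the sum of \eqref{eq:id1} for $\beta=h$ and \eqref{eq:id2} as
\begin{equation}\label{eq:eta}
\eta_t+\mathcal F_x=\mathcal G,\qquad \mathcal F=\Phi_h+c\Psi-Ah'\sigma_x-cAe's_x .
\end{equation}
The next lemma is the main estimate. It holds for all $s\in[0,1]$.

\begin{lemma}\label{lm:main}
If $k$ is small enough, then $\eta\ge\sigma^2$ and
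\begin{equation}\label{eq:main}
\mathcal G-nUj_c\le-\sigma_x^2-\theta n(k\sigma^2+j_c^2)+CknW^2 .
\end{equation}
\end{lemma}
\begin{proof}
The functions $e$ and $\Psi$ vanish outside the set $E=\{|s-s^+|\ge k\}$. Since $|S-s^+|\le Km\le k/2$, on $E$ the number $\sigma$ has the sign of $s-s^+$, and $|\sigma|\ge k/2$. By (F1) and (H2), $|f_c|\le Km$. As $Q(u^+)=0$ and $Q_s(u^+)>0>Q_s(u^-)$, both $Q$ and $Q_s$ are $O(m)$ on the trajectory. Therefore
\begin{equation}\label{eq:bounds}
|e|\le C\sigma^2,\quad|e'|\le C|\sigma|,\quad|e''|\le C,\quad m|h'|\le2k|\sigma|,\quad m\one_E\le4k^3\sigma^2 .
\end{equation}
In particular $\eta\ge\sigma^2$.

First, we estimate the bracket in \eqref{eq:id1}. Since $R_c(0,c)=0$ and $|\sigma|\le1$, conditions (H2), (H3) and \eqref{eq:W} give
\[
\int_0^\sigma h''\tilde R_c\,dz-h'S'U\le-\theta k\sigma^2+Ck^2\sigma^2+Ck|\sigma|(W+|U|).
\]

Second, let $\Psi_0=\Psi(s,0)$. By \eqref{eq:bounds}, $s_x=\sigma_x-S'n$ and $n\le C$, the right side of \eqref{eq:id2} is at most
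\[
n(eU-\Psi_0)+Ck^2n\sigma^2+Ck^{-2}\sigma_x^2 .
\]

Third, we claim that
\begin{equation}\label{eq:qt}
q=e\sgn\sigma+\tilde q,\qquad|\tilde q|\le C(k|\sigma|+|\sigma_x|+mW).
\end{equation}
By \eqref{eq:q} we only need $|R-e\sgn\sigma|\le Ck|\sigma|$. If $|\sigma|\le3k$, then both $R$ and $e$ are $O(k|\sigma|)$, because $R_\sigma=O(|\sigma|+m)$. If $|\sigma|\ge3k$, then $R=Q(s,0)+O(m)$ and $e\sgn\sigma=Q(s,0)+O(k^2)$. This proves the claim.

By the Cauchy--Schwarz inequality, $\Psi_0\ge0$ and $e^2\le|s-s^+|\Psi_0$. For $\sigma>0$ this implies $\Psi_0\ge e^2/s$, so
\[
\frac{(e+j_c)(e-j_c)}r-\Psi_0\le-\frac{a'e^2}{rs}-\frac{j_c^2}r .
\]
For $\sigma\le0$ it implies $\Psi_0\ge e^2$, so
\[
\frac{(-e+j_c)(e-j_c)}r-\Psi_0\le-\frac{(e-j_c)^2}r-e^2 .
\]
Both right sides are at most $-\theta(e^2+j_c^2)$. With \eqref{eq:sys} and \eqref{eq:qt} we conclude that
\[
U(e-j_c)-\Psi_0\le-\theta(e^2+j_c^2)+C\tilde q^2,\qquad|U|\le C(|e|+|j_c|+|\tilde q|).
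\]

Adding these estimates and using Young's inequality, we get
\[
\mathcal G-nUj_c\le-(K^{-1}k^{-3}-Ck^{-2})\sigma_x^2-n\big[(\theta k-Ck^2)\sigma^2+\theta j_c^2-CkW^2\big].
\]
For small $k$ this gives \eqref{eq:main}.
\end{proof}

We take $\theta$ in \eqref{eq:main} so small that also
\begin{equation}\label{eq:crude}
-Uj_c\le-\theta j_c^2+Cq^2 .
\end{equation}
By \eqref{eq:W} we can now fix $k$ so that the last term of \eqref{eq:main} satisfies $Ck\int W^2dc\le\frac\theta2\int j_c^2\,dc$. This determines $m_0$.

The term $-nUj_c$ comes from the free energy
\[
\mathcal E(t)=\int_\R\big(\kappa\,n\log n+vg(c)\big)\,dx .
\]

\begin{lemma}\label{lm:free}
The function $\mathcal E$ is finite and bounded below. Moreover, $U\sqrt n\in L^2(\R\times(1,T))$ and
\[
\mathcal E(T)-\mathcal E(1)=-\int_1^T\!\!\int_\R nUj_c\,dx\,dt .
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:sol}, $n$, $\int|x|n\,dx$ and $\int g(c)\,dx$ are bounded on $[1,T]$. By H\"older's inequality so is $\int n^{2/3}dx$, and hence $\int n(1+\log^2n)\,dx$. From $n\log(n/G)\ge n-G$ we get $\mathcal E\ge\kappa\int_0^1\log G\,dc>-\infty$.

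Let $\zeta$ be a cut-off function. Since $n_t+(Un)_x=0$ and $c_t=Un$,
\[
\frac d{dt}\int\zeta^2(\kappa n\log n+vg)\,dx=-\int\zeta^2nUj_c\,dx+2\kappa\int\zeta\zeta'(1+\log n)\,Un\,dx .
\]
Here $-Uj_c\le-\theta U^2+C_*$, because $q$ is bounded. Letting $\zeta\to1$ with $\sup|\zeta'|\to0$, we obtain first the integrability and then the identity.
\end{proof}

\subsection{Large time behaviour}

We prove (G2). Let $s^L=s^-$ and $s^R=s^+$. Then $\sigma,\sigma_x\in L^2$ and $\mathcal F\in L^1$ on $\R\times(1,T)$. Integrating \eqref{eq:eta} and using Lemmas~\ref{lm:main} and~\ref{lm:free}, we obtain
\[
\Big(\int\eta\,dx+\mathcal E\Big)\Big|_{t=1}^{t=T}+\int_1^T\Big(\int\sigma_x^2\,dx+\frac\theta2\int_0^1j_c^2\,dc\Big)dt\le0 .
\]
Hence $\|\sigma\|_{L^2}$ is bounded. The functions $\|\sigma\|_\infty^4\le4\|\sigma\|^2_{L^2}\|\sigma_x\|^2_{L^2}$ and $\|j\|_\infty^2\le\int j_c^2\,dc$ are therefore integrable over $(1,\infty)$. They are Lipschitz in $t$ by Proposition~\ref{pr:sol}, so they tend to zero.

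Translate the wave so that $\bar c(0)=1/2$, and define $X(t)$ by $c(X(t),t)=1/2$. Since $c_x=-G(c)-j/\kappa$, we have $c(\cdot+X(t),t)\to\bar c$ on compact sets. By monotonicity the convergence is uniform on $\R$. Then $s=S(c)+\sigma$ converges uniformly too. By interpolation the convergence holds in $C^2$. So in the moving frame $X'(t)=U(X(t),t)\to0$. This proves (G2).

\subsection{Vanishing viscosity limit}

For general $s^L,s^R$ the integral of $\eta$ is infinite. We localize it in the Lagrange coordinate $y$, defined by
\[
y_x=\rho:=s+d,\qquad y_t=-q,\qquad y(0,1)=0 .
\]
Let $T\ge2$, $L=T^{2/3}$ and $\tau=T^{-1/3}$. The constants $C_*$ do not depend on $T$. Fix a smooth non-decreasing function $\Theta$ with $\Theta=0$ on $\R_-$ and $\Theta=1$ on $[1,\infty)$.

\begin{lemma}\label{lm:sharp}
For $1\le t\le T$ we have $c\le C_*\tau$ on $\{y\ge2L\}$, and $1-c\le C_*\tau$ on $\{y\le-2L\}$.
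\end{lemma}
\begin{proof}
The conservation law for the chemical reads $(c\rho+g)_t+(cq+j)_x=0$. With $\psi(y)=\Theta(y/L)$ it gives
\[
\frac d{dt}\int(c\rho+g)\psi\,dx=\int\psi'(y)(\rho j-qg)\,dx=\int\psi'(y)\big(\kappa\rho n-gf+gAs_x\big)\,dx .
\]
Here $gf\ge0$ and $\int n\,dx=1$. Also $gAs_x$ is the $x$-derivative of a bounded function, up to $O(n)$. After an integration by parts the right side is at most $C_*/L$. Thus $\int_{y\ge L}c\,dx\le C_*(1+T/L)$. The interval $\{L\le y\le2L\}$ has length at least $L/(1+d)$ and $c$ is monotone, so the first bound follows.

The second bound is obtained in the same way, with the weight $\Theta(-y/L)$ and the conserved density $(1-c)\rho-g=(1-c)s+a(1)-a(c)\ge(1-c)/K$.
\end{proof}

\begin{lemma}\label{lm:avg}
$\displaystyle\int_1^T\!\!\int_0^1\big(\sigma^2+\sigma_x^2+U^2+W^2\big)\,dc\,dt\le C_*T^{2/3}$.
\end{lemma}
\begin{proof}
Let $\eta_\pm$, $\mathcal F_\pm$, $\mathcal G_\pm$ be the products of $\eta$, $\mathcal F$, $\mathcal G$ with $\one_{\{\pm\sigma>0\}}$. They satisfy \eqref{eq:eta} separately: apply \eqref{eq:id1} and \eqref{eq:id2} to the two halves of $h$ and $e$. Also $\mathcal G=\mathcal G_++\mathcal G_-$ almost everywhere. Put
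\[
\omega_-(y)=1-\Theta(y/L-2),\qquad\omega_+(y)=\omega_-(-y).
\]
Let $\omega=\omega_\pm$ where $\pm\sigma>0$, and $\omega=1$ where $\sigma=0$. Since $s^L\ge s^-$ and $s^R\le s^+$, the functions $\omega\eta$ and $\omega\mathcal F$ are integrable, and $\int\omega\eta\,dx\le C_*L$ at $t=1$. We have
\begin{equation}\label{eq:weighted}
\frac d{dt}\int\omega\eta\,dx=\int\omega\,\mathcal G\,dx+\sum_\pm\int\omega_\pm'(y)\,(\rho\mathcal F_\pm-q\eta_\pm)\,dx .
\end{equation}

Consider the term with $\omega_-'\le0$. On its support $c=O(\tau)$ by Lemma~\ref{lm:sharp}, and so $w=O(\tau+n)$. Let $\beta(s)$ be the value of $\eta_-$ at $c=0$. This function is convex and vanishes for $s\ge s^+$. For some bounded function $B$,
\[
\rho\mathcal F_--q\eta_-=Y(s)+B(s)s_x+O(\tau+n),\qquad
Y(s)=\rho\int_{s^+}^s\beta'(z)Q_s(z,0)\,dz-Q(s,0)\beta(s).
\]
Writing $\beta$ as a superposition of the functions $(z-s)_+$, we find for $s\le s^+$
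\[
Y(s)=\int_s^{s^+}\beta''(z)\,(s+d)(z+d)\,\big(V(z,0)-V(s,0)\big)\,dz\ge0
\]
by \eqref{eq:V}, while $Y=0$ for $s\ge s^+$. The term $B(s)s_x$ contributes $O(1/L)$ after an integration by parts. Hence this integral in \eqref{eq:weighted} is at most $C_*\tau$.

The term with $\omega_+'\ge0$ is treated in the same way. The value $\beta$ of $\eta_+$ at $c=1$ is convex, because $h''\ge k^{-3}\ge|e''|$, and it vanishes for $s\le s^-$. In this case, for $s\ge s^-$,
\[
Y(s)=\int_{s^-}^s\beta''(z)\,(s+d)(z+d)\,\big(V(s,1)-V(z,1)\big)\,dz\le0 .
\]

Now add Lemma~\ref{lm:free} to \eqref{eq:weighted} and write
\[
\omega\,\mathcal G-nUj_c=\omega(\mathcal G-nUj_c)-(1-\omega)nUj_c .
\]
Apply \eqref{eq:main} to the first term and \eqref{eq:crude} to the second. The set $\{\omega<1\}$ has $dc$-measure at most $C_*\tau$, and $q$ is bounded. Therefore
\[
\frac d{dt}\Big(\int\omega\eta\,dx+\mathcal E\Big)\le-\int\omega\sigma_x^2\,dx-\frac\theta2\int_0^1(k\omega\sigma^2+j_c^2)\,dc+C_*\tau .
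\]
Integrate over $(1,T)$. Since $n$, $\sigma$ and $\sigma_x$ are bounded, we get the required estimate for $\sigma^2+\sigma_x^2+j_c^2$. The estimate for $W$ and $U$ follows from \eqref{eq:W}, \eqref{eq:sys} and \eqref{eq:q}.
\end{proof}

We use the following form of DiPerna's uniqueness theorem for measure-valued solutions \cite{DP,EGH}. Consider a uniformly bounded family of functions and a scalar conservation law with smooth flux and bounded initial data. Suppose that for each convex $C^2$ entropy and each non-negative test function the family satisfies the entropy inequality, with the initial term included, up to an error that tends to zero. Then the family converges in $L^1_{loc}$ to the Kru\v zkov solution.

\begin{proof}[Proof of (G1)]
Put $J=n(|\sigma|+|\sigma_x|+|U|+W)$. By Lemma~\ref{lm:avg},
\begin{equation}\label{eq:J}
\int_1^T\!\!\int_\R J\,dx\,dt\le C_*T^{5/6}=o(T).
\end{equation}
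Since $|c_t|\le J$, the rescaled concentration $c^\varepsilon$ tends to $\one_{\{x<0\}}$ in $L^1_{loc}$ in the moving frame.

Let $\beta\in C^2$ be convex with $\beta(0)=0$. Multiplying \eqref{eq:id1} by $c$, we get
\[
(c\beta(\sigma))_t+(c\Phi_\beta-cA\beta'\sigma_x)_x\le C_\beta J .
\]
Test this inequality on $t\ge1$ with $\varepsilon\psi(\varepsilon x,\varepsilon t)$, where $\psi\ge0$ is a test function. The right side disappears in the limit by \eqref{eq:J}. The term $cA\beta'\sigma_x$ is the $x$-derivative of a bounded function up to $O(n)$, so it disappears too. After rescaling, $n$, $w$ and $c(1-c)$ tend to zero in $L^1_{loc}$. Put $s_1=cs+(1-c)s^-$. Up to vanishing errors we may then replace
\[
c\beta(\sigma)\ \text{ by }\ \beta(s_1-s^-),\qquad c\Phi_\beta\ \text{ by }\ \int_{s^-}^{s_1}\beta'(z-s^-)Q_s(z,1)\,dz .
\]
By Proposition~\ref{pr:sol}, $s_1(x/\varepsilon,1)$ tends in $L^1_{loc}$ to the Riemann data $(s^L,s^-)$. By DiPerna's theorem, $s_1^\varepsilon$ converges to the entropy solution of $s_t+Q(s,1)_x=0$ with these data.

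The same argument with the factor $1-c$ applies to $s_2=(1-c)s+cs^+$. It shows that $s_2^\varepsilon$ converges to the entropy solution of $s_t+Q(s,0)_x=0$ with data $(s^+,s^R)$. Finally, $s^\varepsilon-s_1^\varepsilon\to0$ for $x<0$, and $s^\varepsilon-s_2^\varepsilon\to0$ for $x>0$. This proves (G1) and completes the proof of Theorem~\ref{th:crit}.
\end{proof}

\section{Proof of Theorem~\ref{th:unst}}\label{sec:unst}

We place the saturation jump far behind the main part of the concentration front. The motion of the front then acts back on itself with a long delay.

\subsection{Construction of the model}

Let $v=1$, $d=1/20$, $s^+=1/10$, $s^-=3/5$ and $\Delta=s^--s^+=1/2$. Take $a(c)=dc+\frac d2c(1-c)$. Choose a smooth $f_0(s)$ with the following properties:
\begin{itemize}
\item $f_0$ satisfies (F1) and (F2), and $f_0=s+d$ on $[s^+,s^-]$;
\item for some $s^I<s^+$ we have $f_0''>0$ on $[0,s^I)$, $f_0'''(s^I)<0$, and $f_0''<0$ on $(s^I,s^+)\cup(s^-,1]$.
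\end{itemize}
Let $\phi$ be smooth, positive on $(0,1)$ and equal to $1$ near $[s^+,s^-]$, with $\phi=\phi'=0$ at $0$ and $1$. For large $L$ and small $\nu>0$ put
\[
f(s,c)=f_0(s)+\nu\phi(s)\big(Q^0(s)-B(c)\big),\qquad\kappa=\frac d{2\nu},
\]
\[
Q^0(s)=\frac{(s-s^+)(s^--s)}\Delta,\qquad B(c)=2\Delta\,\zeta(1-\zeta),\qquad\zeta=\frac c{c+e^L(1-c)} .
\]
Near $[s^+,s^-]$ we have $f_{ss}\le-2\nu/\Delta$. Elsewhere $f_0''$ has only one zero, which is simple. So (F1)--(F3) hold for small $\nu$. Condition (F4) holds because $B$ first increases and then decreases.

Pass to the moving frame and take $\nu x$, $\nu^2t$ as new variables. The system becomes
\[
s_t+q_x=0,\qquad q=\nu^{-1}Q-s_x,\qquad rc_t+qc_x=\kappa\big(c_x+c(1-c)\big)_x,
\]
where $\nu^{-1}Q=Q^0(s)-B(c)$ for $s\in[s^+,s^-]$. It has the stationary solution
\[
\bar s(x)=s^++\frac\Delta{1+e^x},\qquad\bar c(x)=\frac1{1+e^{x-L}},
\]
because $\bar s'=-Q^0(\bar s)$ and $B(\bar c)=2Q^0(\bar s)$. We have $(Q^0)'(\bar s)=\tanh(x/2)$, so this wave is undercompressive.

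\subsection{Unstable eigenvalues}

Put $n=-\bar c'$, $\rho=\bar s+d$, $r=\bar s+a'(\bar c)$ and $\mathcal A=\partial_x^2-\tanh(x/2)\,\partial_x$. Write $\langle\varphi\rangle=\int n\varphi\,dx$. The perturbation $e^{\lambda t}(-\psi',n\xi)$ solves the linearized system if
\begin{equation}\label{eq:eig}
(\lambda-\mathcal A)\psi=-(\mathcal A\rho)\,\xi,\qquad\kappa(n\xi')'=\lambda n(r\xi-\psi).
\end{equation}
Here we used $-B'(\bar c)n=(B(\bar c))'=-\mathcal A\rho$ and $n'=-(1-2\bar c)n$.

Let $\mathcal X$ be the space of continuous functions with the norm $\sup e^{-|x|/2}|\xi|$. We have $|\mathcal A\rho|\le Ce^{-|x|}$, and $\mathcal A$ generates a contraction semigroup on $C_0(\R)$. So for $\operatorname{Re}\lambda>0$ the first equation defines a bounded operator $\xi\mapsto\psi[\xi]$ from $\mathcal X$ to $C_0(\R)$, analytic in $\lambda$. The operator
\[
\mathcal T\varphi(x)=\int_0^x\frac1{n(x')}\int_{-\infty}^{x'}n\,\big(\varphi-\langle\varphi\rangle\big)\,dx''\,dx'
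\]
is bounded on $\mathcal X$. Fix $L$ and a compact subset of $\{\operatorname{Re}\lambda>0\}$. For large $\kappa$ the equation
\[
\xi=1+\frac\lambda\kappa\,\mathcal T\big(r\xi-\psi[\xi]\big)
\]
has a unique solution $\xi=1+O(1/\kappa)$, analytic in $\lambda$. If $D_\kappa(\lambda)=\langle r\xi-\psi[\xi]\rangle$ vanishes, then \eqref{eq:eig} holds, and $(-\psi',n\xi)$ is a non-zero decaying eigenfunction. Since $\langle r\rangle=\langle\rho\rangle$, as $\kappa\to\infty$ we have uniformly on the compact set
\[
D_\kappa(\lambda)\to D(\lambda)=\big\langle\rho+(\lambda-\mathcal A)^{-1}\mathcal A\rho\big\rangle=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E\rho(Z_t)\,dt .
\]
Here $Z$ is the diffusion $dZ=-\tanh(Z/2)\,dt+\sqrt2\,d\mathcal W$, where $\mathcal W$ is a Brownian motion and $Z_0$ has density $n$.

Now let $L\to\infty$. The law of $Z_0-L$ does not depend on $L$. Since $Z_t\ge Z_0-t+\sqrt2\,\mathcal W_t$,
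\[
\mathbb E\rho(Z_{Lt})\to s^++d=\tfrac3{20}\qquad\text{for }t<1 .
\]
For $Z\ge x_0$ the drift is at most $-\tanh(x_0/2)$, and from $x_0$ the process reaches $0$ in finite time almost surely. As $x_0$ can be taken large, for $t>1$ the process hits $0$ before time $Lt$ with probability tending to $1$. After the hitting time its law is symmetric, and $\rho-\rho(0)$ is odd. Therefore
\[
\mathbb E\rho(Z_{Lt})\to\rho(0)=\tfrac3{20}+\tfrac14\qquad\text{for }t>1 .
\]
By dominated convergence,
\[
D(\mu/L)\to\tfrac3{20}+\tfrac14e^{-\mu}
\]
locally uniformly in $\operatorname{Re}\mu>0$. The limit vanishes at the points $\mu=\log\frac53+i\pi(2l+1)$, $l\in\mathbb Z$. We apply Hurwitz's theorem twice, choosing first $L$ large and then $\nu$ small. This proves (a).

\subsection{Generic non-convergence}

We adapt the usual argument that the stable set of an unstable equilibrium is meagre (compare \cite{Henry}). Let $Y$ be the closure of $C_c^\infty(\R;\R^2)$ in $C^{2+\alpha}$. For $u=(s,c)$ let $\mathcal Nu=u(\cdot+X)-\bar u$, where $c(X)=\bar c(0)$. The point $X$ is unique if $c_x<0$, and also if $u$ is close to $\bar u$. Extend the coefficients smoothly beyond $[0,1]^2$. Let $\mathcal M\varphi=\mathcal Nu(1)$, where $u$ is the solution with data $\bar u+\varphi$. By the smooth dependence and smoothing properties of parabolic systems \cite{Lun}, $\mathcal M$ is a $C^1$ map near $0\in Y$. Its derivative at $0$ is $e^{\mathcal L}$ followed by the projection along $\bar u'$ onto $Y_0=\{\varphi:\varphi_2(0)=0\}$. Here $\mathcal L$ is the linearized operator, and $\mathcal L\bar u'=0$.

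The limits of $\mathcal L$ at $\pm\infty$ are triangular, with convection--diffusion operators on the diagonal. So the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda>0$ consists of isolated eigenvalues of finite multiplicity, and it is non-empty by (a). As $\mathcal L$ is sectorial, there is a splitting $Y=Y_u\oplus Y_s$, invariant under $D\mathcal M(0)$, with $0\ne Y_u\subset Y_0$. In suitable norms $D\mathcal M(0)$ expands $Y_u$ by at least $\Lambda_2$ and $Y_s$ by at most $\Lambda_1$, where $1<\Lambda_1<\Lambda_2$. Let $\mathcal C=\{\|\varphi_u\|>\|\varphi_s\|\}$, and let $\mathcal B$ be a small closed ball around $0$. If the difference of two orbits of $\mathcal M$ in $\mathcal B$ belongs to $\mathcal C$ once, it stays in $\mathcal C$ and grows geometrically. Hence two orbits that remain in $\mathcal B$ forever cannot have their difference in $\mathcal C$.

Let $\mathcal O$ be a small open ball in the closure of $C_c^\infty$ in the norm $\max_{i\le3}\sup e^{|x|}|\varphi^{(i)}|$. For $\varphi\in\mathcal O$ the data $\bar u+\varphi$ have decreasing $c_0$ and satisfy \eqref{eq:data}. So Proposition~\ref{pr:sol} applies to them. For an integer $T\ge1$ let $F_T$ be the set of $\varphi\in\mathcal O$ such that $\mathcal Nu(T')\in\mathcal B$ for all integers $T'\ge T$. This set is closed in $\mathcal O$. If $u$ converges uniformly to the family of translates of the wave, then $\mathcal Nu(t)\to0$ in $Y$ by interpolation, and $\varphi\in\bigcup_TF_T$.

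It remains to show that $F_T$ has no interior point. The flow linearized along any of these solutions over $[0,T]$ maps $C_c^\infty$ onto a dense subset of $Y$. Indeed, a functional annihilating the image generates a solution of the adjoint system which vanishes at $t=0$ and, by smoothing, is square integrable for $t<T$. The adjoint system has a diagonal principal part with Lipschitz coefficients, and bounded lower order terms. By backward uniqueness \cite{LM} this solution is zero, and so is the functional.

The derivative of $\mathcal N$ maps $Y$ onto $Y_0$. Hence at every point of $\mathcal O$ some directional derivative of $\varphi\mapsto\mathcal Nu(T)$ lies in the open cone $\mathcal C$. At an interior point of $F_T$ this would give two orbits that remain in $\mathcal B$ and have their difference in $\mathcal C$, which is impossible. This proves (b). \qed

\section{Discussions and generalizations}\label{sec:disc}

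\subsection{Size of the wave}
In Theorem~\ref{th:crit} only the wave is small, and the threshold does not depend on the data. Theorem~\ref{th:unst} shows that (F1)--(F4) cannot replace this smallness. We do not know where the boundary between stability and instability lies. In particular, we do not know whether the ``boomerang'' wave with $c^-=1$, $c^+=0$ is stable for all $\kappa$. We also do not determine the vanishing viscosity limit for the model of Section~\ref{sec:unst}.

\subsection{More general data and dissipation}
The free energy requires $c_x\le0$, so non-monotone concentration data are not covered. The same is true of the sonic shocks that appear for $\kappa\le\kappa_{crit}$, of the Lax $c$-shocks in other Riemann problems \cite{PR}, and of the system with non-equilibrium adsorption considered in \cite{BEPR}. In (G2) we do not claim that $X(t)-vt$ has a limit.

\begin{appendices}
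\section{}\label{ap:A}

\begin{proof}[Proof of Proposition~\ref{pr:sol}]
We use the standard interior estimates for scalar parabolic equations \cite{LSU,AS}.

A) The equation $s_t-(As_x)_x=-Q_x$ has bounded coefficients, and $Q$ is bounded. By the De Giorgi--Nash theorem $s$ is H\"older continuous for $t\ge1/8$, with bounds depending only on $K$. The coefficient $A(s,c)$ differs by at most $Km$ from the H\"older function $A(s,0)$. For small $m$ the interior $L^4$ estimate therefore bounds $s_x$, and hence $q$, in $L^4$ by $C$ on all unit cylinders in $t\ge1/4$.

The function $n=-c_x\ge0$ satisfies
\[
n_t=\Big(\frac\kappa r\,n_x-\frac{q-vg'}r\,n\Big)_x,\qquad\int n\,dx=1 .
\]
In the variable $x/\sqrt\kappa$ the diffusion coefficient lies between $\theta$ and $C$. Since $\kappa\ge1/K$, the drift is bounded by $C$ in $L^4$ on unit cylinders. The exponent $4$ exceeds the critical value $3$, so Moser's local estimate gives $n\le C$ for $t\ge1/2$. Harnack's inequality gives $n>0$.

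The local energy estimate for $n$ bounds $n_x$, and hence $c_t$, in $L^2$ on unit cylinders. As $c$ is Lipschitz in $x$, it is H\"older continuous. Schauder estimates, applied in turn to the equations for $s$ and $c$, now bound all derivatives for $t\ge1$. The same argument works for $t\ge t_0>0$, with constants depending on $t_0$.

B) Let $\tilde s(x)$ be smooth, equal to $s^L$ near $-\infty$ and to $s^R$ near $+\infty$. Let $\zeta=\exp(-\gamma\sqrt{1+x^2})$ with $0<\gamma\le1$. Multiplying the first equation by $\zeta(s-\tilde s)$ and using $\int|f_cc_x|\,dx\le C$, we get
\begin{equation}\label{eq:en}
\frac d{dt}\int\zeta(s-\tilde s)^2dx+\theta\int\zeta s_x^2\,dx\le C\int\zeta(s-\tilde s)^2dx+C\Big(1+\int|\tilde s'|^2dx\Big).
\end{equation}
Gronwall's inequality and the limit $\gamma\to0$ give the bounds for $s$ and $s_x$. Next, test the conservation law for $cs+a(c)$ with $\zeta\,\Theta(x)$. Its flux is at most $C_*(c+s_x^2+n)$ in absolute value, and $cs+a(c)\ge c/K$. So Gronwall's inequality bounds $c$ in $L^1(\R_+)$. The bound for $1-c$ on $\R_-$ is obtained in the same way.

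Finally, we prove existence. For smooth data the system is uniformly parabolic with a diagonal principal part, so it has a local solution. By (F1) and the maximum principle, the bounds $0\le s,c\le1$ and $c_x\le0$ are preserved. The estimates in A) make the solution global. For general data we mollify and pass to the limit using A) and B). The limit attains $s_0$ by \eqref{eq:en}, applied with $\tilde s$ close to $s_0$ in $L^2$. It attains $c_0$ because $cs+a(c)$ is weakly continuous in time and monotone functions $c(\cdot,t)$ are compact in $L^1_{loc}$.
\end{proof}
\end{appendices}

\end{document}
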